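# Asymptotic homology of Lie groups and diffeomorphism groups made discrete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a Lie group or the diffeomorphism group of a closed manifold, and let $\overline{BG}$ be the classifying space for flat connections on trivial $G$-bundles. We compute the integral homology of $\overline{BG}$ in an asymptotic sense: simplices at distance less than $\varepsilon$ may cancel, and chains may contain $\varepsilon^{-o(1)}$ simplices as $\varepsilon\to0$. In every positive degree, integration of the Maurer–Cartan form identifies this homology with the real homology of the Lie algebra.

This proves asymptotic forms of two open problems: Milnor's conjecture on Lie groups made discrete, and the realization of all Gelfand–Fuks classes by flat bundles. We do not settle the exact form of either problem.

## 1. Introduction

Let $G$ be a finite dimensional Lie group, or the group $\mathrm{Diff}(M)$ of a closed manifold $M$, and let $\mathfrak g$ be its Lie algebra. Write $G^\delta$ for $G$ with the discrete topology, and $\overline{BG}$ for the homotopy fibre of $BG^\delta\to BG$. A simplex of $\overline{BG}$ is a flat $\mathfrak g$-valued connection form on a standard simplex. Integrating its powers gives a homomorphism
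$$\nu:H_k(\overline{BG};\mathbb Z)\longrightarrow H_k(\mathfrak g),$$
whose target is dual to the continuous Lie algebra cohomology.

Two old problems concern how closely the source resembles the target. The first is Milnor's conjecture [Mi] that for finite dimensional $G$ the reduced homology of $\overline{BG}$ with finite coefficients vanishes. It is known for solvable groups [Mi], for the classical groups in a stable range (Suslin [Sus]), and in certain low degrees (see [DPS]).

The second asks whether, for $G=\mathrm{Diff}(M)$, every nonzero Gelfand–Fuks class is nonzero on some flat bundle. It contains the problem of the linear independence of the secondary classes of framed foliations. Morita [Mo] treated the circle. Thurston, Heitsch, Hurder and others realized many individual classes; see [Hu1, Hu2]. Brown and Szczarba [BSz] identified the *continuous* real cohomology of $\overline{BG}$ with that of $\mathfrak g$, and Nariman [Na] recently computed the continuous cohomology of $\mathrm{Diff}(M)$. These last results concern real cochains and do not produce integral cycles.

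The present paper solves both problems after one relaxation. Call a chain an $\varepsilon$-cycle if its boundary is a sum of differences $\alpha-\beta$ of simplices at distance at most $\varepsilon$, and define $\varepsilon$-boundaries similarly. We prove (Theorem 6.1) that, with $\varepsilon^{-o(1)}$ simplices and differences,

* every element of $H_k(\mathfrak g)$ is represented, to within $\varepsilon$, by an integral $\varepsilon$-cycle;
* every integral cycle in the kernel of $\nu$ is an $\varepsilon$-boundary.

The content lies in the number of simplices. If $O(1/\varepsilon)$ differences were allowed, any simplex could be cancelled against any other. If only boundedly many were allowed, the first assertion would fail already for $SU(2)$. We have not been able to remove the error terms, and for this reason the original problems remain open.

The proof begins, as Suslin's does, by subdividing until all simplices are close to the identity. Modulo a high power of their size, they then lie in a nilpotent group. The homology of a nilpotent Lie group made discrete is Lie algebra homology over $\mathbb Q$, not over $\mathbb R$ (see [No, Ha2]). Our main step is to show that the difference disappears once subpolynomial sums are allowed. We express such sums as a derived tensor product over a category of index sets, so that the classical theorem on nilpotent groups can be used without any estimate on its proof. The tensor product is computed by resolving $\mathbb R$ by integral power series evaluated at $t=\frac12$. We borrow this resolution from the theory of liquid vector spaces of Clausen and Scholze [Sc], although we use none of their theorems.

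The paper is arranged as follows. Section 2 defines asymptotic chains. Section 3 introduces the derived tensor product, and Section 4 evaluates it on tensor powers of $\mathfrak g$. Section 5 treats the nilpotent quotients. The main theorem is proved in Section 6, and Section 7 gives the applications.

## 2. Asymptotic chains

We give $\mathfrak g$ its $C^r$ norms $\|\cdot\|_r$; in the finite dimensional case these are all the same. For forms on the standard simplex $\Delta^m$, the norm $\|\cdot\|_r$ also includes derivatives up to order $r$ along $\Delta^m$. Our model for $\overline{BG}$ is the simplicial set
$$X_m=\{\alpha\in\Omega^1(\Delta^m;\mathfrak g):\ d\alpha+\tfrac12[\alpha,\alpha]=0\}\;\cong\;C^\infty(\Delta^m,G)/G .$$

Let $\Lambda^m$ be the completed $m$-th exterior power of $\mathfrak g$ over $\mathbb R$. We write $H_*(\mathfrak g)$ for the homology of the Chevalley–Eilenberg complex $(\Lambda^\bullet,\partial)$. By Stokes' theorem, with the appropriate sign convention for $\partial$, the formula
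$$\nu(\alpha)=\frac1{m!}\int_{\Delta^m}\alpha^{\wedge m}\in\Lambda^m\tag{2.1}$$
defines a chain map.

From now on the small parameter is $2^{-j}$, with $j\in\mathbb N=\{1,2,\dots\}$. A real sequence is *moderate* if it is $O(2^{\delta j})$ for every $\delta>0$. It is *negligible* if it is $O(2^{-bj})$ for every $b$. Let $\mathcal R$ be the $\mathbb R$-algebra of moderate sequences modulo negligible ones.

For a Fréchet space $V$ and $a\in\mathbb R$, let $V\langle a\rangle$ be the space of sequences $v_j\in V$ such that $2^{aj}\|v_j\|$ is moderate for every continuous seminorm. Put $V\langle\infty\rangle=\bigcap_aV\langle a\rangle$. By a diagonal argument, each element of $V\langle a\rangle$ is a bounded sequence multiplied by an element of $\mathbb R\langle a\rangle$. This also holds for $a=\infty$.

We use two properties of $\mathfrak g$.

**(G1)** *The space $\mathfrak g$ is a topological direct summand of the space $\mathbf s$ of rapidly decreasing sequences.* This follows from a partition of unity and Fourier series.

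**(G2)** *The spaces $H_k(\mathfrak g)$ are finite dimensional and dual to the continuous cohomology. For $a\le\infty$, a sequence of boundaries in $\Lambda^k\langle a\rangle$ is the boundary of an element of $\Lambda^{k+1}\langle a\rangle$.*

Indeed, the continuous cohomology is finite dimensional in each degree [GF]. Hence the differentials of the dual complex have closed range, and so do those of $\Lambda^\bullet$. Bounded subsets of $\Lambda^k$ are relatively compact, and compact sets lift along surjections of Fréchet spaces.

The *mass* $|c|$ of an integral chain $c$ is the sum of the absolute values of its coefficients.

**Definition 2.1.** A sequence of chains $c_j\in\mathbb Z[X_m]$ is *moderate* if $|c_j|$ is moderate and all its simplices lie in one bounded subset of $X_m$. It is *negligible* if
$$c_j=\sum_{i=1}^{N_j}\big([\alpha_{ij}]-[\beta_{ij}]\big),$$
where $N_j$ is moderate, the simplices lie in one bounded set, and $\max_i\|\alpha_{ij}-\beta_{ij}\|_r$ is negligible for every $r$. The complex $\mathcal A_*(G)$ of *asymptotic chains* consists of moderate sequences modulo negligible ones.

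Evaluating continuous Lie algebra cocycles on $\nu(c_j)$ defines a homomorphism
$$\nu_*:H_k(\mathcal A(G))\longrightarrow H_k(\mathfrak g)\otimes_{\mathbb R}\mathcal R.\tag{2.2}$$

## 3. Families and their sums

Let $\mathcal C$ be the category of sets $S$, of cardinality at most that of the continuum, equipped with a map $j:S\to\mathbb N$. Morphisms are maps over $\mathbb N$, and $S_j$ denotes a fibre. Presheaves will always be presheaves on $\mathcal C$. We do not sheafify.

Fix $\mu\ge0$. A sequence of chains has *mass $\mu$* if $2^{-\mu j}|c_j|$ is moderate. Let $F(S)$ be the group of sequences $c_j\in\mathbb Z[S_j]$ of mass $\mu$. This is a covariant functor of $S$.

**Definition 3.1.** For a complex $P$ of presheaves of abelian groups, put
$$T(P)=F\otimes^{\mathbf L}_{\mathcal C}P .$$

The functor $T$ preserves quasi-isomorphisms, exact triangles, direct sums and filtered colimits. If $h_S$ is the presheaf represented by $S$, then $T(\mathbb Z[h_S])=F(S)$, in degree zero.

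For a Fréchet space $V$, let $V_a(S)$ be the space of families $v:S\to V$ such that
$$\sup_{s\in S}\;2^{(a-\delta)j(s)}\|v(s)\|<\infty$$
for every continuous seminorm and every $\delta>0$. Put $V_\infty=\bigcap_aV_a$ and $\overline V_a=V_a/V_\infty$.

As a presheaf of sets, $V_a$ is a filtered union of representable presheaves: one takes the images of its sections in $\mathbb N\times V$. Thus $T(\mathbb Z[V_a])$ is concentrated in degree zero. It consists of the sequences of formal sums of points of $V$ which have mass $\mu$ and whose points satisfy the above estimates uniformly. The same description applies whenever a presheaf of sets is defined by pointwise conditions together with estimates of this kind.

There is a natural *summation map*
$$T(\overline V_{a_1}\otimes\dots\otimes\overline V_{a_m})\longrightarrow
V^{\hat\otimes m}\langle a_1+\dots+a_m-\mu\rangle\big/V^{\hat\otimes m}\langle\infty\rangle .\tag{3.1}$$
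It is obtained by passing to the underived tensor product and sending $c\otimes v_1\otimes\dots\otimes v_m$ to the sequence
$$\sum_{s\in S_j}c_j(s)\,v_1(s)\otimes\dots\otimes v_m(s).$$
The tensor products on the left of (3.1) are algebraic ones over $\mathbb Q$. Those on the right are completed ones over $\mathbb R$.

## 4. Tensor powers of the Lie algebra

Let $D$ be an object of $\mathcal C$ whose fibres are finite and of moderate cardinality. Let $B_D(S)$ be the group of bounded integer valued functions on $S\times_{\mathbb N}D$.

**Lemma 4.1.** *For such objects $D^1,\dots,D^m$, summation gives a quasi-isomorphism*
$$T(B_{D^1}\otimes\dots\otimes B_{D^m})\otimes\mathbb Q\longrightarrow F(D^1\times_{\mathbb N}\dots\times_{\mathbb N}D^m)\otimes\mathbb Q .$$

*Proof.* Let $D$ be the disjoint union of the $D^l$, and put $B=B_D$. The formula
$$\iota[x_1|\dots|x_n]=x_1\wedge\dots\wedge x_n/n!$$
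defines a natural quasi-isomorphism from the rational bar complex of an abelian group to its rational exterior algebra, with zero differential. Hence
$$H_n\big(T\,\mathbb Q[B^\bullet]\big)\cong\bigoplus_pH_{n-p}\Big(T\big(\textstyle\bigwedge^p(B\otimes\mathbb Q)\big)\Big).\tag{4.1}$$

The presheaf $B$ is a filtered union of representables. The left side of (4.1) is therefore the rational homology of the following complex: sequences of bar chains of the groups $\mathbb Z^{D_j}$, of mass $\mu$, whose entries are bounded in the supremum norm independently of $j$.

We compare the homogeneous bar resolution of $\mathbb Z^d$ with the cubical chain complex of $\mathbb R^d$. In either complex, a reduced cycle supported in a box with sides at most $C$, where $C\ge1$, bounds in the same box with mass multiplied by at most $Cd$. In the first complex one cones to a vertex. In the second one collapses the coordinates in succession.

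Let $g$ be the standard triangulation map from cubical chains to bar chains. By acyclic models there are an equivariant chain map $f$ in the other direction and an equivariant homotopy $gf\simeq\mathrm{id}$, both preserving boxes. For fixed degree and fixed $C$, they multiply mass by at most a polynomial in $d$.

Since $|D_j|$ is moderate, these operators act on our sequences. The coinvariants of the cubical complex are $\bigwedge^\bullet\mathbb Z^d$ with zero differential, and $\iota g=\mathrm{id}$. So $\iota$ identifies the left side of (4.1) with the group of sequences of mass $\mu$ in $\bigwedge^n\mathbb Z^{D_j}$, tensored with $\mathbb Q$.

This isomorphism is projection to the summand $p=n$, followed by summation. Hence the other summands vanish, and summation is an isomorphism on the remaining one. The lemma follows by taking the component of multidegree $(1,\dots,1)$. $\square$

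**Proposition 4.2.** *For $V=\mathfrak g$, the map (3.1) is a quasi-isomorphism.*

*Proof.* By (G1) and naturality we may take $V=\mathbf s$, with coordinates indexed by $\xi\in\mathbb N$.

Modulo $V_\infty$, a section of $V_a$ is supported in $\xi\le m_j$ and has entries bounded by $m_j2^{-aj}$, for some moderate sequence $m_j\ge1$. Indeed, for each fixed $\delta>0$ the part with $\xi>2^{\delta j}$ is negligible, and we may let $\delta$ tend slowly to zero. On such supports all the defining norms of $\mathbf s$ agree up to moderate factors. The same description applies to the right side of (3.1).

Given $m_j$ and a moderate sequence $n_j$ with $n_j/j\to\infty$, put
$$D_j=\{(\xi,i)\in\mathbb N\times\mathbb Z:\ \xi\le m_j,\quad aj-\log_2m_j\le i<n_j\}.$$
Let $P_a$ be the filtered colimit of the presheaves $B_D$, as $m_j$ increases and $n_j$ decreases. The transition maps are extension by zero and restriction, respectively.

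We regard a section as a family of truncated Laurent polynomials $p=\sum_ip_it^i$, one for each $\xi$. We claim that evaluation at $\frac12$ gives an exact sequence
$$0\longrightarrow P_a\xrightarrow{\ 2t-1\ }P_a\longrightarrow\overline V_a\longrightarrow0 .\tag{4.2}$$
Evaluation is well defined and kills the image of $2t-1$, because terms of degree at least $n_j$ contribute negligibly. It is surjective by binary expansion.

The equation $(2t-1)u=p$ has the unique truncated solution
$$u_i=-\sum_{l\le i}2^{i-l}p_l=-2^i\,p(\tfrac12)+\sum_{l>i}2^{i-l}p_l .\tag{4.3}$$
Uniqueness gives injectivity in (4.2). If $p(\frac12)$ is negligible, decrease $n_j$ until $2^{n_j}p(\frac12)$ is still negligible. For $i<n_j$, the first expression in (4.3) shows that $u_i$ is an integer and the second shows that it is bounded. This proves the claim.

Tensor the resolutions (4.2) for $a_1,\dots,a_m$ with each other and with $\mathbb Q$. By Lemma 4.1, the left side of (3.1) becomes the Koszul complex of
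$$2t_1-1,\ \dots,\ 2t_m-1$$
on the colimit of the groups $F(D^1\times_{\mathbb N}\dots\times_{\mathbb N}D^m)\otimes\mathbb Q$.

We evaluate the variables one at a time. After $l\ge1$ evaluations, the quotient consists of real arrays, indexed by $\xi_1,\dots,\xi_m$ and the remaining exponents, with entries bounded by
$$(\text{a moderate sequence})\cdot2^{(\mu-a_1-\dots-a_l)j},$$
modulo arrays with negligible entries. To verify this inductively, together with exactness of the Koszul complex, note three facts about the next variable.

* Evaluation is surjective. For $t_1$ use binary expansion, allowing a leading digit of size $2^{\mu j}$ times a moderate factor. For a later variable use a single monomial with a real coefficient.
* Multiplication by $2t-1$ is injective. If $p$ is negligible, the first expression in (4.3) is negligible once $n_j$ has been decreased sufficiently.
* The kernel of evaluation is the image of $2t-1$, by the second expression in (4.3).

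After $m$ steps the quotient is the right side of (3.1), and the resulting map is summation. $\square$

## 5. Nilpotent quotients

*5.1 Simplices modulo a power of their size*

Let $0<a\le b\le\infty$. Define a presheaf of simplicial sets by
$$X^{a,b}_m=\big\{\alpha\in\Omega^1(\Delta^m;\mathfrak g)_a:\ d\alpha+\tfrac12[\alpha,\alpha]\in\Omega^2(\Delta^m;\mathfrak g)_b\big\}\Big/\Omega^1(\Delta^m;\mathfrak g)_b .$$

**Lemma 5.1.** *Every section of $X^{a,b}_m$ is represented by a family of flat forms.*

*Proof.* Parallel transport for $\alpha$ along the rays from a vertex gives a smooth map $f:\Delta^m\to G$. Let $\alpha'$ be the corresponding flat form. The difference $\alpha-\alpha'$ is the integral along these rays of the curvature of $\alpha$, contracted with the radial field and transported by the adjoint action of $f$.

Since $a>0$, the forms $\alpha$ lie in a bounded set. Hence all derivatives of $f$ and $f^{-1}$ are uniformly bounded. Each norm of $\alpha-\alpha'$ is therefore bounded by a constant times some norm of the curvature. $\square$

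Say that a family of simplices has *order $a$* if it lies in $\Omega^1(\Delta^m;\mathfrak g)_a$. By a *$b$-error* we mean a sequence of sums of differences $[\alpha]-[\beta]$ of simplices of order $a$, where $\alpha-\beta$ has order $b$ and the number of differences is $2^{\mu j}$ times a moderate sequence.

**Lemma 5.2.** *(a) A class in $H_k(T\,\mathbb Z[X^{a,b}])$ determines a sequence $c$ of $k$-chains of $X$, of order $a$ and mass $\mu$, whose boundary is a $b$-error. The sequence is unique up to $b$-errors and boundaries of sequences of order $a$ and mass $\mu$.*

*(b) If $b=\infty$, every such sequence $c$ arises from a class.*

*Proof.* By Lemma 5.1, $X^{a,b}_m$ is the quotient of the presheaf of flat forms of order $a$ by an equivalence relation. The Čech nerve of this relation resolves $\mathbb Z[X^{a,b}_m]$, and its terms are filtered unions of representables.

Thus $T\,\mathbb Z[X^{a,b}]$ is the total complex of sequences, of mass $\mu$, of formal sums of tuples $(\alpha_0,\dots,\alpha_p)$ of simplices whose differences have order $b$. Projection to $p=0$ proves (a).

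For $b=\infty$ the Čech complex is exact in positive degrees. Given a Čech cycle, join two simplices whenever they occur in one of its tuples. At index $j$ each connected component has $O(2^{(\mu+1)j})$ elements. Its diameter is therefore negligible in every norm, and we may cone it to one of its elements without increasing mass. Part (b) follows by the usual diagram chase. $\square$

*5.2 Comparison with the Weil complex*

Let $\mathfrak g\oplus\tau\mathfrak g$ be the differential graded Lie algebra in which $\tau$ has degree one, $\tau^2=0$ and $d(\tau x)=x$. Its reduced, completed Chevalley–Eilenberg complex is
$$W=\bigoplus_{i+l>0}W^{i,l},\qquad W^{i,l}=\Lambda^i\,\hat\otimes\,\widehat{\mathrm{Sym}}{}^{\,l}\mathfrak g,$$
with $W^{i,l}$ in degree $i+2l$. The part with $l=0$ is the subcomplex $\Lambda^{>0}$.

This is the complex dual to the Weil algebra. The standard contraction of the Weil algebra is built from brackets and multilinear operations, so $W$ has a continuous contraction.

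For $b<\infty$ define a subcomplex of $W\langle-\mu\rangle/W\langle\infty\rangle$ by
$$W(a,b)=\bigoplus_{i+l>0}W^{i,l}\langle ia+lb-\mu\rangle\big/W^{i,l}\langle\infty\rangle .$$

**Proposition 5.3.** *For $k\ge1$ and $b<\infty$ there are isomorphisms*
$$H_k\big(T\,\mathbb Z[X^{a,b}]\big)\cong H_k\big(W(a,b)\big),$$
*compatible with decreasing $a$ and $b$. Suppose a class determines the sequence $c$ of Lemma 5.2 and corresponds to the cycle $x\in W(a,b)$. Then the component $x_0$ with $l=0$ satisfies*
$$\nu(c)-x_0\in\partial\,\Lambda^{k+1}\langle-\mu\rangle+\Lambda^k\langle b-\mu\rangle .\tag{5.1}$$

*Proof.* Since $[\mathfrak g_u,\mathfrak g_v]\subset\mathfrak g_{u+v}$, the quotient $\mathfrak n=\mathfrak g_a/\mathfrak g_b$ is a presheaf of nilpotent Lie algebras. We regard it as defined over $\mathbb Q$.

Let $A^*_m$ be the algebra of rational polynomial forms on $\Delta^m$. Let $Y^{a,b}_m$ be the presheaf of solutions of the Maurer–Cartan equation in $A^1_m\otimes_{\mathbb Q}\mathfrak n$. We first show that the natural map $Y^{a,b}\to X^{a,b}$ is a weak equivalence on each object of $\mathcal C$.

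If $a\le u<v\le u+a$, the map $X^{a,v}\to X^{a,u}$ is surjective by Lemma 5.1. It is a principal fibration whose group consists of the closed 1-forms of order $u$ modulo order $v$. By the Poincaré lemma this group is
$$\big(\Omega^0(\Delta^\bullet;\mathfrak g)_u/\Omega^0(\Delta^\bullet;\mathfrak g)_v\big)\big/(\mathfrak g_u/\mathfrak g_v).$$
The numerator is contractible, being a module over the simplicial ring $A^0_\bullet$, for which $\pi_0=0$. So the fibre is a $K(\mathfrak g_u/\mathfrak g_v,1)$.

The same description holds for $Y$, with surjectivity supplied by the polynomial Poincaré lemma. A finite induction starting from $X^{a,a}=Y^{a,a}=\mathrm{pt}$ proves the assertion.

We now use Nomizu's theorem in Sullivan's form [Su, BG]: for a finite dimensional nilpotent Lie algebra over $\mathbb Q$, the map (2.1) induces an isomorphism from the reduced integral homology of the simplicial set of polynomial Maurer–Cartan forms to the reduced Lie algebra homology. Every nilpotent Lie algebra is the filtered union of its finite dimensional subalgebras, so the dimension hypothesis may be dropped.

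Write $C^{\mathbb Q}$ for reduced Chevalley–Eilenberg chains over $\mathbb Q$, and $\widetilde{\mathbb Z}$ for reduced simplicial chains. We obtain quasi-isomorphisms of presheaves
$$\widetilde{\mathbb Z}[X^{a,b}]\longleftarrow\widetilde{\mathbb Z}[Y^{a,b}]\longrightarrow C^{\mathbb Q}(\mathfrak n)\longleftarrow C^{\mathbb Q}(\overline{\mathfrak g}_a\oplus\tau\overline{\mathfrak g}_b).\tag{5.2}$$
The last one is induced by a quasi-isomorphism of differential graded Lie algebras.

Each term of the last complex is a finite sum of direct summands of tensor products of copies of $\overline{\mathfrak g}_a$ and $\overline{\mathfrak g}_b$. Summation commutes with brackets and permutations. By Proposition 4.2, it identifies the image of this complex under $T$ with $W(a,b)$.

Finally, after applying $T$, all four complexes in (5.2) map compatibly to $\Lambda^{>0}\langle-\mu\rangle/\Lambda^{>0}\langle b-\mu\rangle$, by integration and summation. This gives (5.1). $\square$

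## 6. The asymptotic homology

**Theorem 6.1.** *Let $G$ be a finite dimensional Lie group or the diffeomorphism group of a closed manifold. For every $k\ge1$, the map*
$$\nu_*:H_k(\mathcal A(G))\longrightarrow H_k(\mathfrak g)\otimes_{\mathbb R}\mathcal R$$
*is an isomorphism.*

*Proof.* In each half of the proof we construct a sequence of chains for every large integer $n$, and then pass to a diagonal sequence.

*Surjectivity.* Represent an element of the target by a sequence of cycles $x\in\Lambda^k\langle0\rangle$. Take
$$a=1/n,\qquad b=n,\qquad\mu=k/n .$$
Then $x$ is a cycle of $W(a,b)$. By Proposition 5.3 and Lemma 5.2 there is a sequence $c^{(n)}$, of order $a$ and mass $\mu$, whose boundary is an $n$-error and which satisfies (5.1) with $x_0=x$.

Fix continuous cocycles $\omega_1,\dots,\omega_d$ representing a basis of $H^k(\mathfrak g)$. Choose an increasing sequence $j_n$ such that the following hold for $j\ge j_n$.

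1. The mass of $c^{(n)}_j$ and the number of differences in its boundary are at most $2^{(\mu+1/n)j}$.
2. All the simplices involved have $\|\alpha\|_n\le1$.
3. The differences satisfy $\|\alpha-\beta\|_n\le2^{-nj/2}$.
4. For every $i$ we have $|\omega_i(\nu(c^{(n)}_j)-x_j)|\le2^{-nj/2}$.

Put $c_j=c^{(n)}_j$ for $j_n\le j<j_{n+1}$, and put $c_j=0$ for the finitely many remaining $j$. Then $c$ is moderate, $\partial c$ is negligible, and $\nu_*[c]=[x]$.

*Injectivity.* Let $c$ be a moderate sequence with $\partial c$ negligible and $\nu_*[c]=0$. By (G2), $\nu(c)$ differs negligibly from a sequence of cycles. Their homology classes are negligible, so
$$\nu(c)\in\partial\,\Lambda^{k+1}\langle0\rangle+\Lambda^k\langle\infty\rangle .\tag{6.1}$$

Let $c'_j$ be the result of applying barycentric subdivision $\lceil j/n\rceil$ times to $c_j$. Each subdivision contracts diameters by at least the factor $k/(k+1)$, and multiplies mass by at most $(k+1)!$. So $c'$ has order $a$ and mass $\mu$, where
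$$a=\tfrac1n\log_2\big(1+\tfrac1k\big),\qquad\mu=\tfrac1n\log_2\big((k+1)!\big).$$
Its boundary is an $\infty$-error, and $\nu(c')=\nu(c)$.

Take $b=(k+1)n$. By Lemma 5.2(b) and Proposition 5.3, the sequence $c'$ corresponds to a cycle $x=x_0+x_+$ of $W(a,b)$. Here $x_+$ is the sum of the components with $l>0$, so it lies in $W\langle b-\mu\rangle$.

By (5.1) and (6.1), $x_0$ is a sequence of boundaries plus an element of $\Lambda^k\langle b-\mu\rangle$. We have $x_0\in\Lambda^k\langle ka-\mu\rangle$ and $b\ge ka$. Thus (G2) provides $y\in\Lambda^{k+1}\langle ka-\mu\rangle$ with
$$x-\partial y\in W\langle b-\mu\rangle .$$
Applying the continuous contraction of $W$, we find $y'\in W\langle b-\mu\rangle$ such that $x=\partial(y+y')$ modulo negligible sequences.

Both $y$ and $y'$ belong to $W(a/2,n)$. For $y$ this holds because $(k+1)a/2\le ka$. For $y'$ it holds because $ia/2+ln\le(k+1)n=b$ whenever $i+2l=k+1$.

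The class of $c'$ therefore vanishes in $H_k(T\,\mathbb Z[X^{a/2,n}])$. By Lemma 5.2(a), $c'$ is the sum of an $n$-error and the boundary of a sequence of order $a/2$ and mass $\mu$.

The usual chain homotopy from the identity to iterated subdivision is a sum of pullbacks by affine maps between standard simplices. At index $j$ it has $O(2^{\mu j})$ terms. Such pullbacks are bounded in each norm, uniformly in $n$ and $j$. Applying the homotopy to $c$ and $\partial c$, we obtain
$$c_j=\partial w^{(n)}_j+\sum_i\big([\alpha_{ij}]-[\beta_{ij}]\big).$$
Both the chain $w^{(n)}$ and the sum have mass $\mu$, and the differences have order $n$. Each simplex either belongs to a bounded set independent of $n$, or belongs to a family of order $a/2$.

Since $\mu\to0$ as $n\to\infty$, the diagonal choice made above expresses $c$ as the boundary of a moderate sequence plus a negligible one. $\square$

*Remark.* The theorem fails if moderate masses are replaced by bounded ones. A sequence of bounded mass with negligible boundary has a subsequence converging to a true cycle. For $G=SU(2)$ and $k=3$, the values of $\nu$ on true cycles are Chern–Simons invariants of flat connections, and these form a countable set.

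## 7. Finite coefficients and characteristic classes

Milnor's conjecture is equivalent to the vanishing of $H_k(\overline{BG};\mathbb Z/n)$ for all $k\ge1$ and all $n$. Its asymptotic form is the following.

**Corollary 7.1.** *For every $G$ as in Theorem 6.1, every $n\ge2$ and every $k\ge1$,*
$$H_k(\mathcal A(G)\otimes\mathbb Z/n)=0 .$$

*Proof.* The groups $\mathcal A_m(G)$ are torsion free. Indeed, suppose $nc$ is negligible, and group the simplices into the connected components determined by the differences in $nc$. These components have negligible diameter, and $c$ has total coefficient zero on each. Hence $c$ is negligible.

The group $H_0(\mathcal A(G))=\mathcal A_0(G)$ is torsion free. The higher homology groups are real vector spaces by Theorem 6.1. The universal coefficient theorem completes the proof. $\square$

For finite dimensional $G$ with finitely many components, Milnor proved that $H_k(BG^\delta;\mathbb Z/n)\to H_k(BG;\mathbb Z/n)$ is surjective [Mi]. We obtain the following statement about its kernel in the ordinary bar complex.

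**Corollary 7.2.** *Let $G$ be finite dimensional, with a Riemannian metric. Let $z$ be a $k$-cycle modulo $n$ in the bar complex of $G^\delta$ which is null-homologous in $BG$. There is a compact set $K\subset G$ with the following property. For every $\eta>0$ and all sufficiently small $\varepsilon$,*
$$z\equiv\partial w+\sum_{i=1}^N(\sigma_i-\sigma_i')\pmod n,$$
*where $|w|+N\le\varepsilon^{-\eta}$, all simplices have entries in $K$, and $\mathrm{dist}(\sigma_i,\sigma_i')\le\varepsilon$.*

*Proof.* Let $\mathcal G=C^\infty(\Delta^\bullet,G)$, and let $E$ be a contractible simplicial set with a free $\mathcal G$-action. Then $E/\mathcal G$ is a model for $BG$, and $E\times_{\mathcal G}X=E/G$ is a model for $BG^\delta$.

Choose a $G$-equivariant map from the vertices of $E$ to $G$. It gives a weak equivalence from $E/G$ to the nerve of $G$. For a fixed simplex of $E$, the resulting map $X_m\to G^m$ is given by holonomy along edges and multiplication by fixed elements. It is therefore bounded and Lipschitz on bounded sets.

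Gauge transformations preserve moderate and negligible sequences, so $\mathcal G$ acts on the simplicial abelian group $\mathcal A=\mathcal A(G)$. By Corollary 7.1, the augmentation
$$\mathbb Z[E]\otimes_{\mathbb Z[\mathcal G]}\mathcal A/n\longrightarrow\mathbb Z[E/\mathcal G]\otimes\mathcal A_0/n$$
is a quasi-isomorphism.

Lift the class of $z$ to $E\times_{\mathcal G}X$ and regard it as a constant sequence. Its augmentation is null-homologous, so it bounds in the complex on the left. A bounding chain involves only finitely many simplices of $E$. Map it to the nerve of $G$ and take $j=\lceil\log_2(1/\varepsilon)\rceil$. $\square$

Finally, a simplex of $X$ for $G=\mathrm{Diff}(M)$ is a smooth foliation of $\Delta^k\times M$ transverse to the fibres $M$. Applying Theorem 6.1 to a constant sequence gives the asymptotic form of the realization problem.

**Corollary 7.3.** *Let $\omega_1,\dots,\omega_d$ be Gelfand–Fuks cocycles of $M$, of degree $k\ge1$, with linearly independent classes. Let $v_1,\dots,v_d$ be any real numbers, and fix $r$ and $\eta>0$. For all sufficiently small $\varepsilon$ there is an integral chain $c$ of at most $\varepsilon^{-\eta}$ foliated products $\Delta^k\times M$, drawn from a fixed bounded set, such that:*

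*(a) $|\omega_i(\nu(c))-v_i|\le\varepsilon$ for every $i$;*

*(b) $\partial c$ is a sum of at most $\varepsilon^{-\eta}$ differences of foliated products at $C^r$ distance at most $\varepsilon$.*

*Example.* Let $M$ be the torus $T^q$. By [BS, Ha1], the continuous cohomology of $\mathfrak g$ is the cohomology of $\mathrm{Map}(T^q,Y_q)$. Here $Y_q$ is rationally a wedge of spheres of dimension greater than $2q$, and $H^*(Y_q)$ is the space of secondary classes of framed foliations of codimension $q$. Integration of these classes over the fibre corresponds to the slant product with $[T^q]$.

Composing with a degree one map $T^q\to S^q$ shows that this slant product is injective in positive degrees. Corollary 7.3 therefore applies to a full basis of the secondary classes in each degree, including the classes which are rigid under deformation.
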